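# Exact phase boundaries of quantum solitons in spin-orbit-coupled Bose-Bose mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-dimensional Bose-Bose mixtures with spin-orbit coupling $\gamma$ and Rabi coupling $\Gamma$ support solitons bound by quantum fluctuations alone. Their phase diagram has so far been located numerically. Here we derive it from the energy functional without further approximation. We prove that the single-field ansatz is exact for the ground state. The soliton is unique and single-peaked when its chemical potential obeys $|\mu|\le(\gamma^4+\Gamma^2)/2\gamma^2$. Beyond this line it has infinitely many peaks if $\mu^2<\Gamma^2+\gamma^4/4$, and finitely many if the inequality is reversed. The grand potential is twice continuously differentiable across the onset of stripes. At fixed atom number and strong spin-orbit coupling, the onset obeys $\Gamma-\gamma^2\propto\gamma^{8/7}$, and we bound the coefficient to within 7%.

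***Introduction.*** A bright soliton is a wave packet whose spreading is stopped by an attractive nonlinearity, as observed in ultracold gases [1]. In a one-dimensional Bose-Bose mixture the attraction can come from zero-point fluctuations [2,3]. Tononi, Wang and Salasnich [4] studied the point where the mean-field energy cancels, and added spin-orbit (SO) and Rabi couplings. Their simulations show single-peak and striped solitons. They interpreted the change as a quantum phase transition and fitted its position, for one interaction strength, by

$$\Gamma=-0.17-0.19\gamma+0.85\gamma^2. \tag{1}$$

Similar solitons were known in mean-field theory from simulations and approximate solutions [5–7]. Later numerical work addressed the dynamics and spectra of the quantum solitons and droplets [8], and a different form of SO coupling [9]. Most recently, Kaur *et al.* [10] found, variationally and numerically, a first-order stripe transition in flat-top droplets with residual repulsion. The rigorous results of Ref. [11] concern trapped ground states and limiting regimes. To our knowledge no exact boundary is known for the self-bound states.

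Two further lines of work are close to ours. Qin, Zheng and Zhou [12] distinguished ordinary from oscillating evanescent waves in the linear SO problem. For scalar fourth-order equations, a unique monotone solitary wave gives way to oscillating ones when two decay rates merge. This is classical in one dimension [13], and Aceitón and Alarcón [14] recently proved it in higher dimensions, with a differentiable continuation through the threshold. Their proof factorizes a scalar operator into positivity-preserving pieces, whereas the SO equations couple two fields through a first derivative.

Here we show that the SO problem has a positivity property of its own, and use it to prove that the soliton is unique and single-peaked up to the threshold. We then show that oscillating evanescent waves need not produce density peaks, which gives a second boundary absent from Eq. (1). Finally, we turn both boundaries into explicit bounds at fixed atom number.

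***The model.*** We set $\hbar=m=1$, take $\gamma,\Gamma>0$, and use the functional of Ref. [4]:

$$\mathcal E=\int dx\,\Big[\Psi^\dagger\big(-\tfrac12\partial_x^2+i\gamma\sigma_z\partial_x-\Gamma\sigma_x\big)\Psi+\tfrac g2(n_1-n_2)^2-F(n)\Big]. \tag{2}$$

Here $\Psi=(\psi_1,\psi_2)$, $n_j=|\psi_j|^2$, $n=n_1+n_2$, $\int n\,dx=M=2N$, and

$$F(n)=\tfrac23c\,n^{3/2}-\tfrac14\delta g\,n^2,\qquad U=\frac{dF}{dn},\qquad c=\frac{g^{3/2}}{\pi}. \tag{3}$$

The quantum soliton has $\delta g=0$. We allow any $\delta g\le0$, so that $F$ is strictly convex.

We write $E=-\mu$ and define

$$E_*=\frac{\gamma^4+\Gamma^2}{2\gamma^2},\qquad E_\dagger=\sqrt{\Gamma^2+\frac{\gamma^4}{4}}. \tag{4}$$

The lower band $k^2/2-\sqrt{\gamma^2k^2+\Gamma^2}$ has minimum $-E_0$, where $E_0=\Gamma$ for $\Gamma\ge\gamma^2$ and $E_0=E_*$ otherwise.

***Quantum bright soliton.*** We first show that the single-field ansatz $\Psi=(\phi,\phi^*)/\sqrt2$ of Refs. [4,7] is exact. Let $e(M)$ be the infimum of $\mathcal E$ over such states, and let $\mathcal E_0\le\mathcal E$ be the functional without the term in $(n_1-n_2)^2$.

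Any spinor can be written as $\sqrt2\,\Psi=(f_1,f_1^*)+i(f_2,f_2^*)$. Then $n=|f_1|^2+|f_2|^2$, and the single-particle energy is also additive. If $\lambda=\|f_1\|^2/M\in(0,1)$, convexity of $F$ gives

$$\mathcal E_0[\Psi]\ge\lambda\,\mathcal E\big[f_1/\sqrt\lambda\big]+(1-\lambda)\,\mathcal E\big[f_2/\sqrt{1-\lambda}\big]\ge e(M). \tag{5}$$

Hence $\inf\mathcal E=\inf\mathcal E_0=e(M)$, and a ground state has $n_1=n_2$ everywhere. We can therefore choose its global phase so that $f_2=0\ne f_1$ at some point. The first inequality in (5) is then strict unless $f_2\equiv0$. Every ground state is thus a single-field state up to a phase, and solves

$$(H+E)\phi=U\phi,\qquad H\phi=-\tfrac12\phi''+i\gamma\phi'-\Gamma\phi^*,\qquad n=|\phi|^2. \tag{6}$$

With $\langle f,h\rangle=\mathrm{Re}\int f^*h\,dx$, define for $E>E_0$

$$S[\phi]=\langle\phi,(H+E)\phi\rangle-\int F\,dx,\qquad d=\inf_{\phi\ne0}\,\max_{\tau>0}S[\tau\phi]. \tag{7}$$

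By a *soliton* we mean a solution of Eq. (6) with the least grand potential, $S=d$. Since $U$ is increasing, $S$ has one critical point on each ray. Solitons are therefore the minimizers of $S$ on the Nehari manifold $\{\phi\neq0:S'[\phi]\phi=0\}$.

Both minimization problems are standard cases of concentration-compactness [15]: minimizing sequences converge in $H^1$, up to translations and subsequences, once vanishing and splitting are excluded. Splitting is excluded by $F(\nu n)\ge\nu^{3/2}F(n)$ for $\nu>1$. Vanishing is excluded by $d>0$ and by $e(M)<-E_0M$, respectively. The last inequality holds because a packet of large width $\ell$ at the band minimum costs $O(\ell^{-2})$ and gains at least of order $\ell^{-1}$.

Ground states are solitons, by the argument of Ref. [16]. A ground state $\phi$ has $EM=-e(M)+\int(Un-F)\,dx>E_0M$. Every ray contains a state of norm $M$, so its maximum is at least $e(M)+EM=S[\phi]$.

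Moreover, $S[\tau\phi]<S[\phi]$ for $\tau\neq1$ gives $e(M')+EM'<e(M)+EM$ for $M'\ne M$. Adding the same inequality for a ground state $(M',E')$ yields $(E'-E)(M'-M)>0$. Thus $|\mu|$ increases strictly with $N$.

Equation (6) has the first integral $\frac12|\phi'|^2=En-\Gamma\,\mathrm{Re}\,\phi^2-F$. A zero of $\phi$ would also be a zero of $\phi'$, forcing $\phi\equiv0$. We may therefore write $\phi=\sqrt n\,e^{i\theta}$, with $n$ and $\theta$ real analytic. Setting

$$y=\frac{n'}{2n},\qquad\omega=\theta',\qquad w=\gamma-\omega,$$

the first integral and the imaginary and real parts of Eq. (6) become

$$\tfrac12(y^2+\omega^2)+\Gamma\cos2\theta+F/n=E, \tag{8a}$$
$$\omega'=2yw+2\Gamma\sin2\theta,\quad\text{i.e.}\quad(nw)'=-2\Gamma n\sin2\theta, \tag{8b}$$
$$y'=-2w\omega-V. \tag{8c}$$

Here $V=2(U-F/n)$. Both $V$ and $F/n$ are positive and increase with $n$. By (8a), $y$ and $\omega$ are bounded.

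***Exact results: single-peak soliton.*** Assume $E_0<E\le E_*$, which requires $\Gamma>\gamma^2$. Equation (8c) shows that $\ln n$ is strictly concave if $0<\omega<\gamma$. We prove these two inequalities in three steps, and uniqueness in a fourth.

*(i) The phase is confined to $|\theta|<\pi/4$.* Write $\phi=e^{i\pi/4}a+e^{-i\pi/4}b$ with $a,b$ real. In this basis

$$H+E=\begin{pmatrix}E-\frac12\partial_x^2&-\Gamma+\gamma\partial_x\\-\Gamma-\gamma\partial_x&E-\frac12\partial_x^2\end{pmatrix}.$$

Its determinant in Fourier space is

$$\Pi(k)=(k^2/2+E)^2-\gamma^2k^2-\Gamma^2=\tfrac14(k^2+\kappa_1^2)(k^2+\kappa_2^2), \tag{9}$$

with $\kappa_{1,2}^2=2(E-\gamma^2)\mp2\gamma\sqrt{2(E_*-E)}$ and $0<\kappa_1\le\kappa_2$. The kernel of $1/\Pi$ is the convolution $p=4p_1*p_2$, where $p_j=e^{-\kappa_j|x|}/2\kappa_j$. Hence $p>0$ and $|p'|\le\kappa_1p$. The Green's function is

$$G=(H+E)^{-1}=\begin{pmatrix}Ep-\frac12p''&\Gamma p-\gamma p'\\\Gamma p+\gamma p'&Ep-\frac12p''\end{pmatrix}. \tag{10}$$

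The diagonal entries equal $(E-\kappa_1^2/2)p+2p_2$, and $E-\kappa_1^2/2\ge\gamma^2$. The relation $\Pi(i\kappa_1)=0$ then gives $\gamma\kappa_1<\Gamma$. So every entry of $G$ is bounded below by a positive multiple of $p$.

Next, regard $U$ as the fixed potential generated by the soliton. Convexity of $F$ gives, for any $\chi$,

$$S[\tau\chi]\le\tau^2\langle\chi,(H+E-U)\chi\rangle+d.$$

The definition of $d$ thus forces $H+E-U\ge0$. Equivalently, $\sqrt U(a,b)$ belongs to the largest eigenvalue, $1$, of $\sqrt U\,G\sqrt U$. This operator has a strictly positive kernel, so the Perron-Frobenius theorem gives $a,b>0$ up to an overall sign. This is the claim $|\theta|<\pi/4$.

From $(a,b)=G*[U(a,b)]$ and $p(x-x')\ge p(x')e^{-\kappa_1|x|}$ we also obtain

$$|\phi(x)|\ge\text{const}\cdot e^{-\kappa_1|x|}. \tag{11}$$

*(ii) $\omega<\gamma$.* Suppose $w(x_0)\le0$. Since $\phi^*(-x)$ is also a soliton, we may assume $\theta(x_0)\ge0$. Then $\theta>0$ just to the right of $x_0$. While $0<\theta<\pi/4$, Eq. (8b) makes $nw$ decrease, so $\theta'>\gamma$. The phase therefore reaches $\pi/4$, contradicting (i). Hence $w>0$ everywhere.

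*(iii) $\omega>0$.* Consider a perturbation $h=(\xi+i\vartheta)\phi\in H^1$ with $\xi,\vartheta$ real, and set $\rho=4n^2\,dU/dn>0$. The second variation of $S$ is $Q=2\langle h,(H+E-U)h\rangle-\int\rho\,\xi^2dx$. By Eq. (6),

$$\langle h,(H+E-U)h\rangle=\int n\Big[\tfrac12(\xi'^2+\vartheta'^2)-w(\xi\vartheta'-\vartheta\xi')+2\Gamma\vartheta^2\cos2\theta+2\Gamma\xi\vartheta\sin2\theta\Big]dx.$$

Using (8b) and integrating by parts, the last term becomes $\int nw(\xi\vartheta)'dx$.

Minimality gives $Q\ge0$ on the tangent space of the Nehari manifold, which is $\int\rho\,\xi\,dx=0$. Subtracting from an arbitrary $\xi$ its $\rho$-weighted mean, we find

$$\int n\big[\xi'^2+\vartheta'^2+4w\vartheta\xi'+4\Gamma\vartheta^2\cos2\theta\big]dx-\frac{\iint\rho(x)\rho(x')\,[\xi(x)-\xi(x')]^2\,dx\,dx'}{2\int\rho\,dx}\ge0. \tag{12}$$

A related rewriting of the constrained Hessian in terms of a derivative is used in Ref. [14].

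Let $h\ne0$ be a zero mode of $S''[\phi]$. Pairing it with $\phi$ gives $\int\rho\,\xi\,dx=0$, so (12) is an equality. Now replace $\vartheta$ by $|\vartheta|$ and $\xi$ by $-\int_0^x|\xi'|$. Inequality (12) still applies, as one sees by cutting off $\xi'$ outside a large interval and passing to the limit.

Because $w>0$, this replacement does not increase the first integral. It strictly increases the double integral unless $\xi$ is monotone. So $\xi$ is monotone, and we choose the sign of $h$ so that $\xi'\le0$. The zero-mode equation for $\vartheta$ is

$$-(n\vartheta')'+4\Gamma n\cos2\theta\,\vartheta=-2nw\,\xi'\ge0. \tag{13}$$

Since $\cos2\theta>0$, testing with the negative part of $\vartheta$ gives $\vartheta\ge0$. By the strong maximum principle, either $\vartheta>0$ or $\vartheta\equiv0$. In the second case $\xi$ is constant with zero mean, so $h=0$, which is excluded.

The translation mode $h=\phi'$ has $(\xi,\vartheta)=(y,\omega)$. The monotone function $y$ must be nonincreasing, because $n$ vanishes at both ends. Hence $\omega>0$, and

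$$(\ln n)''=-4w\omega-2V<0. \tag{14}$$

The density therefore has exactly one maximum. The zero mode is also unique, since two independent ones could be combined to make $\vartheta$ vanish at a point.

*(iv) Uniqueness.* The functions $\theta$ and $y$ are monotone and bounded, so they have limits $\theta_\infty$ and $-\kappa$ as $x\to\infty$. Since $\omega$ is integrable and $\omega'$ is bounded, $\omega\to0$. Equations (8a,b) then give

$$\Gamma\cos2\theta_\infty=E-\kappa^2/2,\qquad\Gamma\sin2\theta_\infty=\gamma\kappa.$$

Thus $\Pi(i\kappa)=0$, and Eq. (11) selects $\kappa=\kappa_1$. The same argument applies at $-\infty$. The phases of all solitons therefore sweep the same interval $(-\theta_\infty,\theta_\infty)$.

Take $\theta$ as the independent variable and let $\Phi(\omega)=\int_0^\omega u\,du/(\gamma-u)$. Then

$$\frac{d\Phi}{d\theta}=2y+\frac{2\Gamma\sin2\theta}{\gamma-\omega},\qquad\frac{dy}{d\theta}=-2(\gamma-\omega)-\frac V\omega, \tag{15}$$

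where $V$ is fixed by (8a) and decreases with $\omega$. The first right-hand side increases strictly with $y$, and the second with $\omega$.

Suppose two solitons have distinct data at $\theta=0$, with $y_1\ge y_2$ and $\omega_1\ge\omega_2$. Both inequalities are then strict for $\theta>0$, because a difference has positive slope whenever it vanishes while the other is positive. The first of Eqs. (15) shows that $\Phi(\omega_1)-\Phi(\omega_2)$ is positive and increasing. This is impossible, since both terms vanish at $\theta_\infty$.

At $\theta=0$, a soliton and its mirror image $\phi^*(-x)$ have data $(\pm y,\omega)$. These are ordered, so $y=0$ and the two coincide up to a translation. Any two solitons then have ordered data, so they coincide as well. The soliton is thus unique up to translation and sign, and it satisfies $\phi(-x)=\phi^*(x)$ when centered.

***Exact results: striped soliton.*** For $E>E_*$ the roots of $\Pi$ are $\pm q\pm i\kappa$, the oscillating evanescent waves of Ref. [12]. With $D=\sqrt{E^2-\Gamma^2}$,

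$$q^2=D+\gamma^2-E>0,\qquad\kappa^2=D+E-\gamma^2>0,\qquad\Gamma^2=(\gamma^2-q^2)(\gamma^2+\kappa^2). \tag{16}$$

The origin is a hyperbolic fixed point of Eq. (6), so $\phi$ and $U$ decay exponentially. Levinson's theorem [17] states that an integrable perturbation of a constant linear system with simple eigenvalues has a basis of solutions asymptotic to the unperturbed exponentials. Therefore, as $x\to\infty$,

$$\phi=e^{-\kappa x}\big[A_+e^{iqx}+A_-e^{-iqx}+o(1)\big],\qquad(A_+,A_-)\ne0,$$

and the expansion can be differentiated once. For $k=q+i\kappa$ we have $k^2/2+E=\gamma^2+iq\kappa$, so the linear equation requires

$$\Gamma A_-^*=(k^2/2+E-\gamma k)A_+=(\gamma-q)(\gamma-i\kappa)A_+.$$

By Eq. (16), $|A_-/A_+|^2=(\gamma-q)/(\gamma+q)<1$. Hence $\theta=qx+O(1)$, and

$$n\propto e^{-2\kappa x}\big[1+C\cos(2qx+\alpha)+o(1)\big],\qquad C=\sqrt{1-q^2/\gamma^2}. \tag{17}$$

The contrast has the form found variationally for uniform stripes [18]. In the tail of a soliton it is exact. The slope $y$ approaches a nonconstant periodic function, so $n$ is not log-concave.

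Peaks appear only if the modulation overcomes the decay. Differentiating,

$$-n'\propto e^{-2\kappa x}\big[\kappa+C\sqrt{\kappa^2+q^2}\,\cos(2qx+\alpha')+o(1)\big].$$

Whether the bracket keeps changing sign is decided by

$$C^2(\kappa^2+q^2)-\kappa^2=q^2\Big(1-\frac{2D}{\gamma^2}\Big). \tag{18}$$

This is positive exactly when $E<E_\dagger$, and then there are infinitely many maxima. For $E>E_\dagger$ both tails are eventually monotone, and the analytic function $n$ has finitely many maxima. Only the decay of $U$ was used, so Eqs. (17) and (18) also apply to single-field droplets with $\delta g>0$.

***Exact results: phase diagram.*** We have proved that every soliton, and hence every ground state, obeys the following classification.

| Regime | Condition | Density | Relative phase $2\theta$ |
|---|---|---|---|
| Single-peak | $E\le E_*$ | even, strictly log-concave | monotone, total change below $\pi$ |
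| Striped | $E_*<E<E_\dagger$ | infinitely many maxima | unbounded |
| Spiral | $E>\max(E_*,E_\dagger)$ | finitely many maxima, not log-concave | unbounded |

The striped interval is nonempty exactly for $\Gamma<\sqrt2\gamma^2$, and the three regimes meet at $\Gamma=\sqrt2\gamma^2$, $\mu=-3\gamma^2/2$. For $\gamma^2<\Gamma<\sqrt2\gamma^2$, the number of peaks jumps from one to infinity at $E=E_*$.

This jump is neither a first- nor a second-order transition of the grand potential. Let $\phi_0$ be the soliton at a point of the line $E=E_*$ with $\Gamma>\gamma^2$. The operator $S''[\phi_0]$ is a compact perturbation of an invertible one, and by (iii) its kernel is spanned by $\phi_0'$. The implicit function theorem, applied to

$$S'[\phi]=\lambda\phi_0',\qquad\langle\phi,\phi_0'\rangle=0,$$

gives a locally unique solution $(\phi,\lambda)$ that is $C^1$ in $(E,\gamma,\Gamma)$.

As the parameters approach the chosen point, their solitons form, after rescaling, a minimizing sequence for it. By compactness and (iv), they converge to $\phi_0$ up to translation and sign. Nearby solitons therefore lie on the $C^1$ branch, with $\lambda=0$. The first derivatives of $d$ are $\int n$, $-\int n\omega$ and $-\int n\cos2\theta$, which are quadratic in $\phi$. Hence $d$ is $C^2$ across the line.

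***Exact results: fixed atom number.*** We now set $\delta g=0$. The uncoupled $\mathrm{sech}^2$ soliton of Ref. [4] has $|\mu|=\varepsilon_0$, where $c^2M=3\sqrt2\,\varepsilon_0^{3/2}$. The relevant scales are

$$\varepsilon_0=\frac{2^{1/3}g^2N^{2/3}}{3^{2/3}\pi^{4/3}},\qquad\Delta=\varepsilon_0^{3/7}\gamma^{8/7}.$$

We show that for $\gamma\ge6\sqrt{\varepsilon_0}$ every ground state is

$$\begin{aligned}&\text{single-peak}&&\text{for }\ \Gamma\ge\gamma^2+1.42\,\Delta,\\&\text{striped}&&\text{for }\ 5\gamma\sqrt{\varepsilon_0}\le\Gamma\le\gamma^2+1.25\,\Delta,\\&\text{spiral}&&\text{for }\ \Gamma\le1.34\,\gamma\sqrt{\varepsilon_0}.\end{aligned} \tag{19}$$

In this range $\Delta/\gamma^2\le6^{-6/7}<0.216$.

Define $T=\langle\phi,(H+E_0)\phi\rangle/M\ge0$, $P=\int F\,dx/M$ and $\varepsilon=E-E_0$. The ground state maximizes $P-T$. Since $Un=3F/2$, Eq. (6) gives

$$\varepsilon=\tfrac32P-T\ge\tfrac32(P-T)_{\rm trial} \tag{20}$$

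for any trial state. The uncoupled soliton has $T=T_s\equiv\varepsilon_0/5$ and $P=4T_s$.

*Single-peak range.* Write $\Gamma=\gamma^2+s\Delta$ with $s>0$, so that $E_*-E_0=s^2\Delta^2/2\gamma^2$. Let $K=\int|\phi'|^2dx/2M$. From $\sqrt{\gamma^2k^2+\Gamma^2}\le\Gamma+\gamma^2k^2/2\Gamma$ we get $T\ge(1-\gamma^2/\Gamma)K$.

The sharp Gagliardo-Nirenberg inequality [19], saturated by $\mathrm{sech}^2$, reads $P\le4T_s(K/T_s)^{1/4}$. Maximizing $\frac32P-T$ over $K$ gives

$$\varepsilon\le\tfrac35\big(\tfrac32\big)^{4/3}\varepsilon_0\,(1-\gamma^2/\Gamma)^{-1/3}. \tag{21}$$

Thus $E\le E_*$ whenever $s\ge1.364\,(\Gamma/\gamma^2)^{1/7}$. This holds at $s=1.42$, where $\Gamma/\gamma^2<1.307$. It persists for larger $s$, because $s^7/\Gamma$ is increasing.

*Striped range.* We need both $E>E_*$ and $E<E_\dagger$. The first is automatic for $\Gamma\le\gamma^2$. For $\Gamma>\gamma^2$, take the trial state $\phi\propto\exp(-x^2/2\sigma^2+i\beta x)$ with $\beta=\gamma/(1+2\Gamma\sigma^2)$. Using $1-\cos2\beta x\le2\beta^2x^2$,

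$$T\le\frac1{4\sigma^2}-\frac{\gamma^2}{2+4\Gamma\sigma^2}\le\frac{s\Delta}{4\gamma^2\sigma^2}+\frac1{8\gamma^2\sigma^4},$$

$$P=\frac{(2/3)^{3/2}c\sqrt M}{\pi^{1/4}\sqrt\sigma}>\frac{0.842\,\varepsilon_0^{3/4}}{\sqrt\sigma}.$$

For $\sigma=1.6/\sqrt\Delta$ and $s\le1.25$, Eq. (20) yields $\varepsilon>0.786\,\Delta^2/\gamma^2$. Since $E_*-E_0<0.782\,\Delta^2/\gamma^2$, we have $E>E_*$.

For the second inequality, let $G_0$ be the largest eigenvalue of the matrix $G(x=0)$. It decreases with $E$, and for $E>E_*$

$$G_0=\int\frac{dk}{2\pi}\,\frac{k^2/2+E+\Gamma}{\Pi(k)}=\frac{E+\Gamma+D}{2D\kappa}.$$

The Cauchy-Schwarz inequality gives $n(x)\le G_0\langle\phi,(H+E)\phi\rangle$. Equation (6) gives $\varepsilon M\le\langle\phi,(H+E)\phi\rangle\le cM\sqrt{n_{\max}}$. Together they imply $\varepsilon\le c^2MG_0$.

Set $t=\Gamma/\gamma^2<\sqrt2$ and $R=\sqrt{t^2+1/4}$. If $E\ge E_\dagger$, it follows that

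$$\frac{\gamma^3}{\varepsilon_0^{3/2}}\le\frac{3\sqrt2\,(R+t+1/2)}{(R-E_0/\gamma^2)\sqrt{R-1/2}}. \tag{22}$$

There are two cases.

- For $t\le1$ we have $R-E_0/\gamma^2\ge t^2/8.48$, $R-\frac12\ge t^2/1.62$ and $R+t+\frac12\le2.62$. The right side is below $125/t^3$, contradicting $\Gamma\ge5\gamma\sqrt{\varepsilon_0}$.
- For $1\le t<\sqrt2$ the corresponding bounds are $1/11.66$, $0.618$ and $3.415$. The right side is below $216$, contradicting $\gamma\ge6\sqrt{\varepsilon_0}$.

*Spiral range.* Since $\inf\mathcal E_0=\inf\mathcal E$, trial states may be evaluated in $\mathcal E_0$. A plane-wave spinor at the band minimum, multiplied by the uncoupled soliton, has $P-T=3T_s$. Hence $\varepsilon\ge0.9\,\varepsilon_0$ for all couplings. In the last range of (19) we have $\Gamma<\gamma^2$ and

$$E_\dagger-E_0\le\frac{\Gamma^2}{2\gamma^2}<0.9\,\varepsilon_0.$$

Thus $E>E_\dagger>E_*$, which completes the proof of (19).

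For the value $gN^{1/3}=1$ used in Ref. [4], $\varepsilon_0\simeq0.132$. For $\gamma\ge2.2$ the onset of stripes then satisfies

$$0.52\,\gamma^{8/7}<\Gamma-\gamma^2<0.60\,\gamma^{8/7}. \tag{23}$$

At $\gamma=3$, Eq. (19) places it between $\Gamma=10.8$ and $11.1$. Equation (1) gives $6.9$, which is inside the striped range. A likely reason for the difference is that successive peaks in the tail have the ratio $e^{-2\pi\kappa/q}$. This vanishes faster than any power at the onset, so a simulation detects the stripes only some distance beyond it.

***Conclusions.*** We have replaced the fitted phase boundary of the SO-coupled quantum soliton by two exact curves, $|\mu|=E_*$ and $|\mu|=E_\dagger$. Up to the first, the soliton is unique and log-concave. Between them it carries an infinite train of peaks. At fixed atom number and strong SO coupling, these peaks appear at $\Gamma-\gamma^2$ between $1.25\Delta$ and $1.42\Delta$, and they leave the tails again at $\Gamma$ of order $\gamma\sqrt{\varepsilon_0}$. Physical units are restored by $\gamma^2\to m\gamma^2/\hbar^2$ and $g^2\to mg^2/\hbar^2$. The proof of the classification also holds for $c=0$ and $\delta g<0$, so it covers mean-field solitons as well.

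Our results take the functional (2) as given, including its neglect of SO and Rabi corrections to the fluctuation energy. We have not determined the number of peaks in the spiral regime, where the core may still be modulated, or on the line $E=E_\dagger$. We have also not excluded a jump of $\mu$ at fixed $N$, which would require a nonconvex $d(E)$. For $\delta g>0$ the convexity of $F$ is lost, and it remains to be understood how the smooth onset found here turns into the first-order transition of large droplets [10].
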